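# Universality and undecidability for traffic flow on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behaviour of the LWR model on finite road networks with constant inflows, with junctions governed by the Priority Riemann Solver of Delle Monache, Goatin and Piccoli. We show that every continuous piecewise affine map of a cube is iterated, exactly and for all time, by the unique solution issuing from a suitable empty network. The result holds for general concave fluxes, including the Greenshields flux. It follows that network traffic can be chaotic. Moreover, on one fixed network, no algorithm decides from the value of one inflow whether traffic becomes stationary or whether a given queue stays bounded. For triangular fluxes we prove that global stability is undecidable. A variant of the construction uses only merges and diverges.

**AMS subject classifications:** 90B20, 35L65, 37B40, 03D35

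## 1 Introduction

Scalar conservation laws on networks are the standard macroscopic description of road traffic. The density on each road obeys the Lighthill–Whitham–Richards (LWR) equation, and a Riemann solver prescribes how flow is shared at each junction [5, 7, 12, 13]. Delle Monache, Goatin and Piccoli [8] proposed the Priority Riemann Solver ($\mathcal{PRS}$), which combines a distribution matrix with priorities and is defined at junctions of any size. They proved existence of solutions for junctions with at most two incoming and two outgoing roads. The same solver arises as a limit of junctions with small buffers [3].

These models are built to predict congestion. The most basic prediction problem is this: given a network and constant inflows, does traffic settle to a stationary state, and which queues keep growing? Answers are known only in special cases. Jin [14] reduced two parallel roads between a diverge and a merge to a one-dimensional Poincaré map. He found oscillations of period two and showed that this map is never chaotic. For a space-discrete model, Coogan and Arcak [6] proved convergence to free flow on polytrees, and the recent report [21] gives acyclic networks where it fails. We know of no result describing which behaviours can occur on a general network, and of no proof of chaos.

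Here we show that the problem has no general solution, because networks can carry out arbitrary computations.

- For each continuous piecewise affine map $F$ of a cube, there is a network whose fluxes run exactly through the iterates of $F$ (Theorem 4.1). The network starts empty, has constant inflows and has no directed cycle. The solution is unique.
- Consequently the model has chaotic dynamics (Corollary 4.1). On one fixed network, convergence to a stationary state and boundedness of a queue are undecidable (Theorem 4.2).
- For a triangular flux, *every* solution on a suitable network eventually obeys $x(t)=F(x(t-1))$. Hence it is undecidable whether all solutions converge to one state (Theorem 5.1).
- Merges and diverges alone suffice, if some entrances have half capacity. For a non-triangular flux this version has decaying amplitude (Theorem 6.1).

We start from Jin's observation that free and congested roads carry information in opposite directions, so that they form feedback loops with gain. We add that a road giving way to several streams computes a minimum of affine functions.

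The main obstacle is that a road with strictly concave flux is not a delay line. Each flux level has its own speed, so shocks and rarefactions erode any stored value. We therefore build an oscillator whose fronts stay uniformly steep, and use it to drive registers that restore their content exactly. The architecture is borrowed from digital electronics: a ring oscillator and a pair of Earle latches [9], here applied to real values. The encoding of Turing machines by piecewise affine maps is due to [15, 17, 22], and Theorem 5.1 relies on [2]. Results in the same spirit are known for multiclass queueing networks [11] and for Euler flows [4].

Section 2 fixes the model and states two lemmas on a single road. Section 3 defines the networks and solves their Cauchy problem. Section 4 contains the main results. Triangular fluxes are treated in Section 5, and merges and diverges in Section 6. The two lemmas are proved in the Appendix.

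## 2 Basics

A network is a finite directed graph of roads and junctions. A road is *internal* if it is an interval $[0,L]$, an *entrance* if it is $]-\infty,0]$, and an *exit* if it is $[0,+\infty[$. On each road the density $\rho\in[0,1]$ solves
$$\partial_t\rho+\partial_x f(\rho)=0 .$$
We assume:

**(H)** $f$ is Lipschitz and concave, with $f(0)=f(1)=0$. It increases strictly on $[0,\rho_{cr}]$, decreases strictly on $[\rho_{cr},1]$, and is $C^2$ on $[0,1]\setminus\{\rho_{cr}\}$.

This is the hypothesis of [8] with added smoothness. We normalize $f(\rho_{cr})=1$. Examples are the Greenshields flux $4\rho(1-\rho)$ and the *triangular* fluxes, which are affine on both sides of $\rho_{cr}$.

Let $\rho^-(\gamma)\le\rho_{cr}\le\rho^+(\gamma)$ be the solutions of $f(\rho)=\gamma$. The demand and the supply are
$$D(\rho)=f(\min\{\rho,\rho_{cr}\}),\qquad S(\rho)=f(\max\{\rho,\rho_{cr}\}).$$
A road is *free* if $\rho\le\rho_{cr}$ on it and *congested* if $\rho\ge\rho_{cr}$. An entrance with constant initial density $\rho^-(d)$ is said to have *inflow* $d$.

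At a junction we are given a distribution matrix $(a_{ji})$, with $a_{ji}\ge0$ and $\sum_j a_{ji}=1$, and priorities $p_i>0$. Only the ratios of the priorities matter. For demands $d_i$ and supplies $s_j$, the recursion of [8, Section 3] increases $h$ along the path $\gamma_i=\min\{d_i,hp_i\}$. It stops when some outgoing flux $\gamma_j=\sum_i a_{ji}\gamma_i$ reaches $s_j$, or when all demands are met. Therefore:

- **(Q1)** $0\le\gamma_i\le d_i$ and $\gamma_j\le s_j$.
- **(Q2)** If $\gamma_i<d_i$ for some $i$, then $\gamma_j=s_j$ for some $j$.
- **(Q3)** If $\sum_i a_{ji}p_i<s_j$ for all $j$, then $\gamma_i\ge\min\{d_i,p_i\}$ for all $i$.

Sections 3–5 use only these properties. They are shared by the solver with softer priorities of [8].

**Definition 2.1.** A *solution* is a family of Kruzhkov entropy solutions [16], one on each road, with the following property. At each junction and for a.e. $t$, the fluxes of the traces are those that $\mathcal{PRS}$ selects from the demands and supplies of the traces.

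Strong traces exist because $f$ is constant on no interval [20]. We write $\gamma^{in}$ and $\gamma^{out}$ for the fluxes at the two ends of a road. Statements about functions of time are meant almost everywhere.

For measurable $d,s$ with values in $[0,1]$, the boundary conditions
$$\gamma^{in}=\min\{d(t),S(\rho(t,0+))\},\qquad \gamma^{out}=\min\{D(\rho(t,L-)),s(t)\}\tag{2.1}$$
are those of [1] with boundary densities $\rho^-(d)$ and $\rho^+(s)$. For measurable initial data this problem has a unique solution and obeys the comparison principle [18]. The same is true on a half-line.

Any entropy solution satisfies (2.1) for some $d$ and $s$: take $s=\gamma^{out}$ when $\gamma^{out}<D$ and $s=1$ otherwise, and likewise for $d$. Comparison and uniqueness give two facts.

- **(M1)** A free exit stays free. On an entrance, a bound $\rho\ge c$ with $c\le\rho_{cr}$ is preserved.
- **(M2)** Suppose that an entrance has initial density at most $\rho^-(b)$ and that $\gamma^{out}\ge\min\{D,b\}$. Then $\rho$ is the solution with $s\equiv1$. In particular, a constant density remains constant.

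The first lemma says that a road forgets its initial state.

**Lemma 2.1.** *Let $0\le b<p<1$. There is $C=C(f,b,p)$ such that the following holds on a road of length $L$.*

1. *If $\gamma^{in}\le b$ and $\gamma^{out}\ge\min\{D,p\}$ for $t\ge t_0$, then $\rho\le\rho^-(b)$ for $t\ge t_0+CL$.*
2. *If $\gamma^{out}\le b$ and $\gamma^{in}\ge\min\{S,p\}$ for $t\ge t_0$, then $\rho\ge\rho^+(b)$ for $t\ge t_0+CL$.*

*In both cases, if the conclusion holds at $t_0$, it holds for all $t\ge t_0$.*

The second lemma describes how a road transmits a signal. The functions $g_-=\rho^-$ and $g_+=1-\rho^+$ are increasing, convex and $C^2$ on $[0,1[$. Fix $b<1$ and $g\in\{g_-,g_+\}$. For $u:\mathbb R\to[0,b]$, let $\mathcal Tu$ be the value at $y=L$ of the entropy solution of
$$\partial_y\gamma+\partial_t g(\gamma)=0,\qquad \gamma|_{y=0}=u .\tag{2.2}$$

**Definition 2.2.** A *$\Lambda$-edge* is a monotone, right-continuous function $u$ on $\mathbb R$, with distinct finite limits at $\pm\infty$, such that
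$$|t-t'|\le\Lambda\,|u(t)-u(t')|$$
whenever $u(t)$ and $u(t')$ lie strictly between the limits.

In particular, a $1$-edge between $0$ and $1$ equals its limits outside an interval of length $1$.

**Lemma 2.2.**

1. *If $\rho\le\rho^-(b)$ for $t\ge t_0$, then $\gamma^{out}=\mathcal T\gamma^{in}$ for $t\ge t_0+Lg'(b)$, with $g=g_-$. If $\rho\ge\rho^+(b)$ for $t\ge t_0$, then likewise $\gamma^{in}=\mathcal T\gamma^{out}$, with $g=g_+$.*
2. *Let $u$ take values in an interval $J$, and let $I$ be a time interval. Then $\mathcal Tu|_I$ depends only on the restriction of $u$ to $I-Lg'(J)$, and it lies between the infimum and the supremum of that restriction.*
3. *If $u$ is a $\Lambda$-edge, then $\mathcal Tu$ is a $(\Lambda+L\max_{[0,b]}g'')$-edge with the same limits.*

## 3 Definition of the networks

**Definition 3.1.** A *circuit* consists of a finite set of *cells* $k$, an integer $m\ge2$, real numbers $b_{kj}$, and weights $w_{kjl}\ge0$. Here $1\le j\le m$, the index $l$ is a cell, and $w_{k1l}=0$. A triple with $w_{kjl}>0$ is a *wire* from $l$ to $k$.

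We construct a network that solves
$$x_k(t)=\min_{1\le j\le m}\Big\{b_{kj}-\sum_l w_{kjl}\,(\mathcal W_{kjl}x_l)(t)\Big\},\tag{3.1}$$
where each $\mathcal W_{kjl}$ is a nonlinear delay. The first term of the minimum is a constant. Cells with fewer than $m$ terms are padded by repeating it.

Put $W_{kj}=\sum_l w_{kjl}$. Choose an integer $W\ge1$ bounding all $W_{kj}$ and all $\sum_{k,j}w_{kjl}$, and a number $B\ge\max|b_{kj}|$. Set
$$\alpha=\frac1{4W},\qquad \beta=\frac{2W}{2W+1}\,\alpha,\qquad\text{so that}\quad \alpha-\beta=\frac{\beta}{2W}.$$
Let $\varepsilon>0$ satisfy $\varepsilon B\le\beta/(4W)$.

There is an internal *minor road* $R_k$ for each cell and an internal *major road* $M_{kjl}$ for each wire. Each cell has two junctions.

- **The diverge $V_l$** has one incoming road, an entrance $E_l$ with initial density $\rho_{cr}$. It sends the fraction $\alpha$ to $R_l$, the fraction $a_{kjl}=\alpha w_{kjl}/m$ to each $M_{kjl}$, and the rest to an exit.
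- **The crossing $J_k$** has $m$ outgoing roads, the exits $X_{k1},\dots,X_{km}$. Its incoming roads are $R_k$, the roads $M_{kjl}$, and $m$ entrances $G_{kj}$, called *feeders*. The traffic of $R_k$ is split equally among the exits. All traffic of $M_{kjl}$ and $G_{kj}$ goes to $X_{kj}$.

The exits are initially empty, and the feeder $G_{kj}$ has inflow
$$d_{kj}=1-\frac{\beta(1+W_{kj})+\varepsilon b_{kj}}m\in\,]0,1[ .$$
The priorities at $J_k$ are
$$p(R_k)=\delta,\qquad p(M_{kjl})=a_{kjl}+\delta,\qquad p(G_{kj})=1-\frac{\beta(1+W_{kj})-\beta/(4W)}m\ge d_{kj}.$$
Since $(\alpha-\beta)W_{kj}\le\beta/2$, we have
$$p(G_{kj})+\sum_l a_{kjl}\le1-\frac{\beta}{4m}.\tag{3.2}$$
We fix a rational $\delta>0$ so small that (Q3) applies at $J_k$ when all supplies equal $1$.

Every car crosses at most two junctions, so there is no directed cycle. The numbers $\varepsilon$ and $b_{kj}$ enter only through the inflows.

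The capacity left to the minor road, and the value of the cell, are
$$\lambda_k=m\min_j\Big\{1-d_{kj}-\sum_l\gamma^{out}(M_{kjl})\Big\},\qquad x_k=\frac{\lambda_k-\beta}{\varepsilon}.\tag{3.3}$$
A signal travels backward along $R_l$ and then forward along $M_{kjl}$. Accordingly, with $w=w_{kjl}$, we define the operator of the wire by
$$\beta+\varepsilon\,\mathcal W_{kjl}x=\frac mw\,\mathcal T_{M_{kjl}}\Big(\frac wm\,\mathcal T_{R_l}(\beta+\varepsilon x)\Big),$$
using $g_+$ on $R_l$ and $g_-$ on $M_{kjl}$. Its *nominal delay* is
$$\Delta_{kjl}=L(R_l)\,g_+'(\beta)+L(M_{kjl})\,g_-'(\beta w/m).$$
Any positive nominal delays can be obtained, by taking the minor roads short and then adjusting the major roads.

Let $\mathcal D$ be the set of densities on the internal roads with $\rho\le\rho^-(a_{kjl})$ on each $M_{kjl}$. It contains the empty state.

**Proposition 3.1.** *Let $B'=(1+W)B$.*

1. *For each datum in $\mathcal D$ there is exactly one solution, and it stays in $\mathcal D$.*
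2. *There is a time $T_0$, independent of $\varepsilon$ and $b_{kj}$, with the following property. For every solution, whatever its datum on the internal roads, and for $t\ge T_0$, the density lies in $\mathcal D$ and $R_k$ is congested with outflow $\beta+\varepsilon x_k$. Moreover $|x_k|\le B'$ and (3.1) holds.*
3. *There is $C$, independent of $\varepsilon$, such that each wire acts as follows on functions bounded by $B'$. The restriction $\mathcal Wx|_I$ depends only on $x$ on $I-\Delta+[-C\varepsilon,C\varepsilon]$, and lies between the bounds of $x$ there. A $\Lambda$-edge is mapped to a $(\Lambda+C\varepsilon)$-edge. If $f$ is triangular, then $\mathcal Wx(t)=x(t-\Delta)$.*

**Proof.** Consider any solution. By (M1), the exits have supply $1$ and the entrances $E_l$ have demand $1$. By (Q3), each feeder and each major road has outflow at least $\min\{D,p\}$, where $p$ is its priority. Hence the feeders remain constant, by (M2).

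The flux entering $M_{kjl}$ never exceeds $a_{kjl}<p(M_{kjl})$. Lemma 2.1 then gives a time $T_1$ after which the density lies in $\mathcal D$. We may take $T_1=0$ if the datum lies in $\mathcal D$.

In $\mathcal D$, the major roads have supply $1$ and their demands are below their priorities. By (Q1)–(Q3), the junction conditions reduce to
$$\begin{aligned}
\gamma^{out}(M_{kjl})&=D(M_{kjl}),&\qquad \gamma^{out}(R_k)&=\min\{D(R_k),\lambda_k\},\\
\gamma^{in}(R_l)&=\min\{\alpha,S(R_l)\},& \gamma^{in}(M_{kjl})&=\frac{w_{kjl}}m\,\gamma^{in}(R_l).
\end{aligned}\tag{3.4}$$
By (3.2), and by the term $j=1$ of (3.3),
$$\frac\beta4\le\lambda_k\le\beta+\varepsilon B\le\frac{\alpha+\beta}2<\alpha .\tag{3.5}$$

To prove 1, let $\delta_0=\min L(M_{kjl})/f'(0)$. On $[t,t+\delta_0]$ the outflows of the major roads, and hence the $\lambda_k$, are determined by the state at time $t$. Then (3.4) gives a problem of type (2.1) on each minor road. Its solution gives the boundary data on the major roads, on the entrances $E_l$ and on the exits. By comparison, the major roads keep their bounds, the exits stay free and the $E_l$ stay congested. Iterating, we obtain existence and uniqueness.

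To prove 2, apply Lemma 2.1 to $R_k$ with $b=(\alpha+\beta)/2$ and $p=\alpha$. After a fixed time $R_k$ is congested, so its outflow is $\lambda_k$. After a further fixed time, Lemma 2.2 and (3.4) give
$$\gamma^{out}(M_{kjl})=\frac{w_{kjl}}m\big(\beta+\varepsilon\,\mathcal W_{kjl}x_l\big).$$
Substitution in (3.3) yields (3.1). Since $x_l\le b_{l1}\le B$, we eventually have $\mathcal W_{kjl}x_l\le B$, and so $x_k\ge-B'$. None of these waiting times depends on $\varepsilon$, on $b_{kj}$ or on the datum.

Statement 3 follows from Lemma 2.2. The fluxes involved lie in $[0,1/2]$ and in intervals of length $O(\varepsilon)$, on which $g_\pm'$ varies by $O(\varepsilon)$. Rescaling from fluxes to cell values multiplies the term $L\max g''$ by $O(\varepsilon)$. For a triangular flux, $g'_\pm$ are constant. $\square$

**Remark 3.1.** The same proof covers two modifications.

(a) A feeder $G_{kj}$ with $j\ge2$ may have any initial density below $\rho^-(d_{kj})$. By (M2) its outflow $\gamma(t)$ is known in advance. In (3.1), $b_{kj}$ is then replaced by $b_{kj}+m(d_{kj}-\gamma(t))/\varepsilon\ge b_{kj}$.

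(b) If no wire leaves $k$, we may delete $V_k$ and make $R_k$ an entrance. Its outflow is then $\min\{D,\lambda_k\}$.

## 4 Universality result for Cauchy problems

**Theorem 4.1.** *Let $f$ satisfy (H), and let $F:[0,1]^N\to[0,1]^N$ be continuous and piecewise affine. There exist*

- *a network without directed cycles, with $N$ marked entrances and $N$ marked internal roads,*
- *constants $\beta,\varepsilon,m>0$,*
- *times $t_0<t_1<\cdots$ with $42\le t_{k+1}-t_k\le48$,*

*such that the following holds for every $\xi\in[0,1]^N$. Let the internal roads and the exits be initially empty. Let the $n$-th marked entrance have inflow $1-(\beta+\varepsilon\xi_n)/m$, and let the other entrances have fixed constant inflows. Then the Cauchy problem has exactly one solution, and the outflow of the $n$-th marked road equals*
$$\beta+\varepsilon\,F^k(\xi)_n\qquad\text{for }t\in[t_k+3,t_{k+1}],\quad k=0,1,2,\dots\tag{4.1}$$
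*Formula (4.1) also holds for every solution with arbitrary data on the internal roads, provided that one specified road is initially empty. If $F$ has rational coefficients, then the distribution coefficients, priorities, lengths and fixed inflows can be taken rational.*

Before the proof we describe the circuit and establish two of its properties.

**Blocks.** Let $\langle\cdot\rangle$ be the projection of $\mathbb R$ onto $[0,1]$. Every continuous piecewise affine function on a cube has the form $\Phi=\max_i\min_j\ell_{ij}$, where the $\ell_{ij}$ are among its affine pieces [19]. Given input cells $u_n$ with values in $[0,1]$, the *block* for $\Phi$ consists of the cells
$$\bar u_n=\min\{0,-u_n\},\qquad v_i=\min\{1,\ell_{i1},\ell_{i2},\dots\},$$
$$\bar v=\min\{0,-v_1,-v_2,\dots\},\qquad \mathrm{out}=\min\{1,-\bar v\}.$$
In $\ell_{ij}$, a term $cu_n$ with $c>0$ is written as $-c\bar u_n$. Thus all these equations have the form (3.1). The output lies in $[0,1]$, and for constant inputs it equals $\langle\Phi(u)\rangle$.

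We give each wire a nominal delay in $]1/6,1/4[$. A path through a block has three or four wires. For small $\varepsilon$, after increasing $T_0$ by a fixed amount, Proposition 3.1 gives the following property for $t'\ge T_0$.

**(B)** The output on $[t',t'']$ depends only on the inputs on the *window* $[t'-1,t''-\frac12]$. If the inputs stay in a box $I$ on this window, the output lies between
$$\big\langle\max_i\min_j\min_I\ell_{ij}\big\rangle\qquad\text{and}\qquad\big\langle\max_i\min_j\max_I\ell_{ij}\big\rangle .$$

An input marked with $\dagger$ is *slow*: its wires into the block have an additional nominal delay $10$. Its window is then $10$ units earlier.

**The circuit.** For $z=(z_0,z')\in[0,1]\times[0,1]^N$, define
$$\hat F_0(z)=1,\qquad \hat F_n(z)=\max\big\{\min\{z_0,F_n(z')\},\ \min\{1-z_0,\xi_n\}\big\}.$$
Then $\hat F^{k+1}(0)=(1,F^k(\xi))$. The number $\xi_n$ occurs as a single constant $b_{kj}$. The corresponding feeder is the $n$-th marked entrance.

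The circuit has one cell $\sigma$, described below, and the following blocks:
$$\begin{gathered}
r=1-\sigma,\qquad c_1=\big\langle\min\{r,\tfrac32-2c_2^\dagger\}\big\rangle,\qquad c_2=\big\langle2c_1^\dagger-\tfrac12\big\rangle,\\
e=\min\{c_1,1-c_2\},\qquad e'=\min\{1-c_1,c_2\},\\
u=\hat F(z),\qquad y=\mathcal L(e,u,y),\qquad z=\mathcal L(e',y,z).
\end{gathered}\tag{4.2}$$
The last line is read componentwise, with
$$\mathcal L(e,u,y)=\max\big\{\min\{r,e,u\},\ \min\{r,1-e,y\},\ \min\{r,u,y\}\big\}.$$
The marked roads are the minor roads of the cells $z_1,\dots,z_N$.

The cell $\sigma$ has no incoming wires, and its constants are $b_{\sigma1}=1$ and $b_{\sigma2}=0$. Its second feeder has inflow $d=1-\beta/m$, but is initially empty on its last stretch, of length $L_0\ge(T_0+40)f'(0)$. We regard this stretch as an internal road, by inserting a $1\times1$ junction, which does not alter entropy solutions. It is the specified road of the theorem.

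By Remark 3.1(a),
$$\sigma=\min\{1,\ m(d-\gamma(t))/\varepsilon\}.$$
Here $\gamma$ is the image of a jump from $0$ to $d$ under the operator $\mathcal T$ of this road. So $\sigma\equiv1$ until $T_0+40$, and by Lemma 2.2, $\sigma$ is an $O(\varepsilon)$-edge from $1$ to $0$.

The choices are made in this order: the weights, the lengths of the major and minor roads, $T_0$, $L_0$, and finally a sufficiently small $\varepsilon$.

**Proposition 4.1 (clock).** *There are times $\tau_0<\tau_1<\cdots$, independent of $\xi$ and of the data, with $10.5\le\tau_{\nu+1}-\tau_\nu\le12$ and the following properties.*

1. *$r\equiv1$ after $\tau_0+1$, and $z\equiv0$ on $[\tau_0-2,\tau_2]$.*
2. *For $\nu\equiv0\pmod4$, we have $e\equiv1$ on $[\tau_\nu+2,\tau_{\nu+1}]$ and $e\equiv0$ on $[\tau_{\nu+1}+2,\tau_{\nu+4}]$.*
3. *The same holds for $e'$ when $\nu\equiv2\pmod4$.*

**Proof.** We have $r\equiv0$ on $[T_0,T_0+40]$. By (B), the signals $c_1,y,z$ vanish on $[T_0+1,T_0+40]$, and $c_2$ vanishes on $[T_0+12,T_0+40]$. After $T_0$, $r$ coincides with an $O(\varepsilon)$-edge from $0$ to $1$.

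Let $\chi_0$ be the image of this edge under the block $c_1$, with $c_2\equiv0$. For even $\nu$, let $\chi_{\nu+1}$ be the image of $\chi_\nu$ under the block $c_2$. For odd $\nu$, let it be the image of $\chi_\nu$ under the block $c_1$, with $r\equiv1$.

Each wire adds at most $C\varepsilon$ to the constant of an edge. An affine map of slope $\pm2$ halves this constant, and truncation does not increase it. So these two blocks send a $\Lambda$-edge between $0$ and $1$ to a $(\Lambda/2+4C\varepsilon)$-edge between $0$ and $1$. For small $\varepsilon$, *all* the $\chi_\nu$ are therefore $1$-edges. They rise for $\nu\equiv0,1$ and fall for $\nu\equiv2,3\pmod 4$.

Let $\tau_\nu$ be the time at which $\chi_\nu$ leaves its initial value. Its transition is contained in $[\tau_\nu,\tau_\nu+1]$. By (B), $\tau_{\nu+1}\in[\tau_\nu+10.5,\tau_\nu+12]$. Also $r\equiv1$ after $\tau_0+1$.

Let $\tilde c_1$ be the concatenation of the even edges, and $\tilde c_2$ that of the odd edges. Two consecutive transitions of the same signal are at least $20$ units apart, so a window meets at most one of them. By (B), the pair $(\tilde c_1,\tilde c_2)$ satisfies the equations for $(c_1,c_2)$ in (4.2). These equations determine the pair from its past, since the feedback has positive delay. Hence $c_i=\tilde c_i$ after $T_0+12$.

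Thus on $[\tau_\nu+1,\tau_{\nu+1}]$ the pair $(c_1,c_2)$ equals $(1,0)$, $(1,1)$, $(0,1)$, $(0,0)$ for $\nu\equiv0,1,2,3$ respectively. Only one component changes at each transition.

Let $\nu\equiv0$. Then (B) gives $e\equiv1$ on $[\tau_\nu+2,\tau_{\nu+1}]$. Moreover $c_2\equiv1$ on $[\tau_{\nu+1}+1,\tau_{\nu+3}]$ and $c_1\equiv0$ on $[\tau_{\nu+2}+1,\tau_{\nu+4}]$. These intervals overlap by more than $1$, so $e\equiv0$ on $[\tau_{\nu+1}+2,\tau_{\nu+4}]$.

The argument for $e'$ is the same. It also shows that $e'\equiv0$ on $[T_0+13,\tau_2]$. When $e'$ and $z$ vanish on the window, (B) gives $z=0$. Proceeding in steps of length $1/2$, we find $z\equiv0$ up to $\tau_2$. $\square$

**Proposition 4.2 (registers).** *Consider a component of $y$ with $\nu\equiv0\pmod4$, or a component of $z$ with $\nu\equiv2\pmod4$. Suppose that its data input ($u$ or $y$, respectively) equals a constant $c$ on $[\tau_\nu-1,\tau_{\nu+1}+3]$. Then its output equals $c$ on $[\tau_\nu+3,\tau_{\nu+4}]$.*

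*If moreover $\nu\ge2$ and the output equals $c$ on $[\tau_\nu-1,\tau_\nu]$, then it also equals $c$ on $[\tau_\nu,\tau_\nu+3]$.*

**Proof.** We treat $y$; the case of $z$ is identical. Let $r\equiv1$ on the window. By (B), the output equals $c$ if any one of the following holds on the window:
$$\text{(i) } e\equiv1,\ u\equiv c;\qquad\text{(ii) } e\equiv0,\ y\equiv c;\qquad\text{(iii) } u\equiv y\equiv c .$$
Indeed, in each case one of the three minima in $\mathcal L$ equals $c$, and the other two are at most $c$ whatever the remaining input does.

By (i), $y\equiv c$ on $[\tau_\nu+3,\tau_{\nu+1}]$. We extend this interval in steps of length $1/2$, using (iii) up to $\tau_{\nu+1}+3$ and then (ii) up to $\tau_{\nu+4}$. The last assertion follows from (iii) in the same way. $\square$

**Proof of Theorem 4.1.** Existence and uniqueness follow from Proposition 3.1 and Remark 3.1(a). Put $\zeta_k=\hat F^k(0)$. We claim that $z\equiv\zeta_k$ on $[\tau_{4k}-2,\tau_{4k+2}]$. For $k=0$ this is part of Proposition 4.1.

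Assume the claim for $k$. By (B), $u\equiv\zeta_{k+1}$ on $[\tau_{4k}-1,\tau_{4k+2}]$. Two applications of Proposition 4.2 give
$$y\equiv\zeta_{k+1}\ \text{ on }[\tau_{4k}+3,\tau_{4k+4}],\qquad z\equiv\zeta_{k+1}\ \text{ on }[\tau_{4k+2}+3,\tau_{4k+6}].$$
This proves the claim for $k+1$. It also proves (4.1), with $t_k=\tau_{4k+2}$.

The initial data entered only through Proposition 3.1(2) and the cell $\sigma$, so (4.1) holds for the more general data in the statement. The lengths and $\varepsilon$ are subject only to open conditions, and all other parameters are rational functions of the weights, the constants $b_{kj}$ and $\varepsilon$. $\square$

The last part of Proposition 4.2 gives one more fact. If a component of $z$ has the same value before and after $[t_k,t_k+3]$, then it is constant on that interval too.

**Corollary 4.1 (chaos).** *Let $f$ satisfy (H). There is a network with fixed constant inflows, a marked road, and times $t_k$ as above, with the following property. For every sequence $\omega\in\{0,1\}^{\mathbb N}$, there is a datum on the internal roads whose unique solution satisfies, on the marked road and for $t\in[t_k+3,t_{k+1}]$, $k\ge1$,*
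$$\gamma^{out}\le\beta+\varepsilon/3\quad\text{if }\omega_k=0,\qquad\gamma^{out}\ge\beta+2\varepsilon/3\quad\text{if }\omega_k=1 .$$

**Proof.** The map $F(x)=\min\{3x,3-3x,1\}$ sends each of $[0,1/3]$ and $[2/3,1]$ onto $[0,1]$. So some $\xi$ has itinerary $\omega$ with respect to these two intervals. Apply Theorem 4.1.

The inflow depending on $\xi$ affects only the cell $\min\{1,1-z_0,\xi\}$. After $t_0+4$ this cell vanishes for every $\xi$, since $z_0\equiv1$ after $t_0+3$. From that time on we may replace $\xi$ by $0$ on the feeder without changing the solution on the internal roads. Take the state at time $t_0+4$ as the datum and shift the origin of time. $\square$

At time $t_k+4$ the marked road is in the constant state determined by its outflow. So there are $2^k$ solutions that are pairwise separated by a fixed $L^1$ distance before time $48k+O(1)$, and the topological entropy is positive. Sequences with longer and longer constant stretches give solutions whose flux has no time average.

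For an entrance with inflow $d$, the *queue* is $q(t)=\int_0^t(d-\gamma^{out})\,ds$.

**Theorem 4.2 (undecidability).** *Let $f$ satisfy (H). There is a network with rational parameters, two entrances $I$ and $I'$, and a computable sequence of rational numbers $d^{(1)},d^{(2)},\dots$ with the following property. Let $I$ have inflow $d^{(n)}$, keep the other inflows fixed, and consider the unique solution starting from the empty network.*

1. *If the $n$-th Turing machine halts, then the density on the internal roads is stationary after a finite time, and the queue on $I'$ tends to infinity.*
2. *Otherwise, the density on the internal roads has no limit in $L^1$, and the queue on $I'$ stays bounded.*

*Moreover, the flux on one marked road is eventually $\beta+\varepsilon$ in the first case and $\beta$ in the second.*

**Proof.** We first recall the encoding of [15, 22]. Fix a universal machine with tape alphabet $\{0,1\}$. Represent a half-tape $(s_0,s_1,\dots)$ by $\sum_i(2s_i+1)4^{-i-1}$. This number lies in $[1/3,1/2]$ if $s_0=0$ and in $[5/6,1]$ if $s_0=1$. Adding or removing a known first symbol is an affine operation.

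Use two coordinates for the half-tapes and a third for the state. A fourth coordinate is set to $1$ in the halting state, which is left fixed, and to $0$ otherwise. One step of the machine is then given by rational affine maps $A_Q:Q\to[0,1]^4$ on finitely many disjoint closed boxes $Q$. For a large integer $K$, the formula
$$F_i(x)=\big\langle\max_Q\big(A_{Q,i}(x)-K\operatorname{dist}_\infty(x,Q)\big)\big\rangle$$
extends it to a continuous rational piecewise affine map.

The initial configuration for the $n$-th machine is a computable rational point $\xi$, of which only one coordinate depends on $n$. Let $I$ be the corresponding marked entrance. The fourth coordinate of $F^k(\xi)$ is always $0$ if the machine does not halt. Otherwise it first equals $1$ at some step $k_*$.

In (4.2) we add a block $h$ and modify the block $r$:
$$h=\max\big\{\min\{1-\sigma,h\},\ \min\{1-\sigma,z_4\}\big\},\qquad r=\min\{1-\sigma,\ 1-h^\dagger\}.$$
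By (B), $h$ vanishes while $\sigma\equiv1$, and it stays $0$ as long as $z_4$ does. If $h$ vanishes up to time $t$, then $r$ behaves as before up to $t+10$, and so does the rest of the circuit.

Suppose that the machine does not halt. Then $z_4\equiv0$, also during the intervals $[t_k,t_k+3]$, and so $h\equiv0$. The clock runs forever. The minor road of $c_1$ is in each of the constant states $\rho^+(\beta)$ and $\rho^+(\beta+\varepsilon)$ at arbitrarily large times, so there is no limit.

Suppose that the machine halts. Then $h\equiv0$ up to $t_{k_*}$, so $z_4\equiv1$ on $[t_{k_*}+3,t_{k_*}+10]$. Hence $h\equiv1$ on $[t_{k_*}+4,t_{k_*}+10]$, and by its feedback at all later times. It follows that $r$, and then $c_1,y,z$, eventually vanish. All remaining cells are then eventually constant, and so are the densities on the internal roads.

The marked road is the minor road of $h$. Finally, add a cell $\min\{1,1-h\}$ as in Remark 3.1(b). Let its minor road be the entrance $I'$, with inflow $d=\beta+\varepsilon/2$. By (M1), its demand is at least $d$. The capacity left to it is eventually $\beta+\varepsilon>d$ if the machine does not halt, and $\beta<d$ if it does. So $q$ is eventually nonincreasing in the first case, and grows linearly in the second. $\square$

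Thus no numerical method, at any resolution, can decide these questions for all inflows. Nor can it approximate the limiting flux within $\varepsilon/3$.

## 5 Triangular fluxes and global stability

For a triangular flux no clock is needed, and we can describe all solutions.

**Theorem 5.1.** *Let $f$ be triangular and let $F$ be as in Theorem 4.1. There is a network without directed cycles, with constant inflows and $N$ marked roads, whose outflows $\beta+\varepsilon x_n(t)$ have the following properties.*

1. *After a fixed time, every solution satisfies $x(t)\in[0,1]^N$ and $x(t)=F(x(t-1))$, whatever its datum on the internal roads.*
2. *For each $\xi\in[0,1]^N$, there is a datum in $\mathcal D$ for which $x(t)=F^k(\xi)$ on $]k-1,k[$, for all $k\ge1$.*
3. *All solutions converge to one and the same state, in $L^1$ on the internal roads, if and only if all orbits of $F$ converge to one and the same point.*

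*If $\rho_{cr}$ is rational, no algorithm decides whether a given network with rational parameters has the convergence property in 3.*

**Proof.** Take one block for each $F_n$, and use the outputs as the inputs. Give nominal delay $1/2$ to the wires going directly from an input to a cell $v_i$, and $1/4$ to all others. The wires are exact shifts, and every path through a block has delay $1$. So 1 follows from Proposition 3.1.

For 2, give the output cells the value $\xi$. Give each other cell the value it takes when the inputs are frozen at $\xi$. If $x_l^0$ denotes these values, put
$$\rho=\rho^+(\beta+\varepsilon x^0_l)\ \text{ on }R_l,\qquad \rho=\rho^-\big(w_{kjl}(\beta+\varepsilon x^0_l)/m\big)\ \text{ on }M_{kjl}.$$
By the last assertion of Lemma 2.1, (3.1) holds for all $t>0$, with $x_l\equiv x_l^0$ for $t<0$. This gives 2.

Suppose that all orbits tend to $x^*$. By 1 and dominated convergence, $x(\cdot+k)\to x^*$ in $L^1_{loc}$. Every cell value is a Lipschitz function of shifts of $x$, and the density on each internal road is an affine function of a shifted cell value. So all solutions converge to the same state. Conversely, for the solutions in 2, the $n$-th marked road is at time $k$ in the constant state $\rho^+(\beta+\varepsilon F^k(\xi)_n)$. This proves 3.

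Let $\operatorname{sat}$ be the projection onto $[-1,1]^N$. Blondel, Bournez, Koiran and Tsitsiklis [2] proved that no algorithm decides, for a rational square matrix $\mathsf M$, whether all orbits of $x\mapsto\operatorname{sat}(\mathsf Mx)$ tend to $0$. This map fixes $0$ and takes values in $[-1,1]^N$. After rescaling the cube it is an admissible $F$, and its network can be computed from $\mathsf M$. $\square$

The proof shows that 3 also holds if only data in $\mathcal D$ are considered. For these data the Cauchy problem is uniquely solvable.

The networks need not be large. With suitable delays, the two cells
$$\bar x=\min\{1,1-x\},\qquad x=\min\{1,\,2-2x,\,2-2\bar x\}$$
iterate the tent map. So four junctions and five internal roads already produce chaos.

## 6 Networks of merges and diverges

At a $2\times1$ merge or a $1\times2$ diverge, $\mathcal{PRS}$ is the classical rule of Daganzo [7], also used in [14]. We now show that these junctions suffice. An entrance is called *narrow* if its flux function is $f/2$.

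**Theorem 6.1.** *Let $f$ and $F$ be as in Theorem 4.1. There exist a network of merges and diverges with constant inflows and some narrow entrances, $N$ marked roads, and constants $\varepsilon>0$ and $\theta\in\,]0,1]$, such that the following holds. For each $\xi\in[0,1]^N$ there is a datum, constant on each road, for which the solution exists and is unique. The flux entering the $n$-th marked road equals*
$$\tfrac14+\varepsilon\,\theta^kF^k(\xi)_n\qquad\text{for }t\in[k-\tfrac34,k-\tfrac14],\quad k\ge1 .$$
*If $f$ is triangular, one can take $\theta=1$. The narrow entrances can be avoided if $2\times2$ junctions with positive distribution coefficients are allowed.*

**Proof.** Each internal road will be either free or congested, with a *nominal flux* in $]0,1[$. Its *signal* is the deviation of the flux from this value. Signals travel forward on free roads and backward on congested roads. We use five kinds of junction.

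- **(a)** A diverge of free roads, which maps the flux $u$ to $(au,(1-a)u)$.
- **(b)** A merge of free roads, which maps $(u,u')$ to $u+u'<1$.
- **(c)** A merge of a free road with flux $u$ and a congested road into an exit. The congested road has outflow $1-u$.
- **(d)** A diverge from an entrance at critical density into a congested road, with fraction $\alpha$, and a free road. If the first accepts $s<\alpha$, the second receives $(1-\alpha)s/\alpha$.
- **(e)** A merge of a narrow entrance at critical density and a congested road, with priorities $2/3$ and $1/3$, into a congested road that accepts $s$. The incoming congested road has outflow $\max\{s-\frac12,\frac s3\}$.

In (b) and (c), the priority of each free incoming road slightly exceeds its nominal flux, and the priorities sum to less than $1$.

*Step 1: operations on signals.* Call a free road with nominal flux $1/4$ a *port*. Using (a) and (b), together with exits and constant inflows, we can copy and add the signals of ports, up to positive factors. We can also multiply them by any number in $]0,1[$.

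For $\alpha<1/2$, raise the nominal flux to $1-\alpha/2$ by (b), apply (c) and (d), and return to $1/4$ by (a). This multiplies the signal by $-1/(2\alpha)$. So every linear operation is available.

The chain (c), (e), (d), with $\alpha=1/2$, maps a port with signal $x$ to a port with signal
$$\max\{-x,-x/3\}=-x+\tfrac23\max\{x,0\}.$$
Hence we can form any maximum of minima of linear forms.

Alternatively, let a port and an entrance at critical density meet at a $2\times2$ junction, with equal priorities. Let both send $4/5$ of their traffic to an exit and $1/5$ to a free road. By (Q1)–(Q3), that road receives $\frac14+\frac15\min\{x,0\}$. This can replace (e).

*Step 2: the network.* Homogenizing the max–min form of $F$ gives a positively homogeneous map $H$ on $\mathbb R^{N+1}$ with $H(\xi,1)=(F(\xi),1)$. Build a subnetwork without signal loops that computes $H$, multiply its outputs by $\theta$, and identify the output ports with the input ports. The first $N$ of them are the marked roads.

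Assign to the junctions times in $[0,1[$ that increase along the signals. Choose the lengths so that the nominal delay of each road is the difference of these times, modulo $1$. Then every path around the loop has nominal delay $1$. As datum, take the constant states obtained as if the input signals had been $\varepsilon(\xi,1)$ for all $t<0$.

*Step 3: existence and uniqueness.* As long as all signals are below a small fixed $\eta$, the relations (a)–(e) and problem (2.1) define a solution step by step in time.

For uniqueness, finite speed of propagation allows us to consider one junction for a short time, with its roads extended to half-lines. By (M1), outgoing free roads keep supply $1$ and incoming congested roads keep maximal demand. The outflows of incoming free roads are then determined by (Q3) and (M2). In (d) and (e), the outgoing congested road solves (2.1) with the constant datum $d=\alpha$ or $d=1$. So all fluxes at the junction are determined.

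*Step 4: iteration.* Let $x(t)$ be the vector of signals entering the input ports. If $f$ is triangular, the delays are exact. With $\theta=1$ we get $x(t)=\varepsilon(F^k(\xi),1)$ on $]k-1,k[$, and all signals are below $\eta$ if $\varepsilon$ is small.

For general $f$, Lemma 2.2 gives
$$|x(t)|\le\kappa\,\theta\sup_{[t-2,\,t-1/2]}|x|,$$
with $\kappa$ independent of $\theta$, provided that $\eta$ is small. Choose $\theta\le1/(2\kappa)$. Then all signals are bounded by $C\varepsilon2^{-t/2}$, and in particular they stay below $\eta$ for small $\varepsilon$.

By Lemma 2.2 again, the window of delays around the loop at time $t$ lies within $C'\varepsilon2^{-t/2}$ of $1$. By induction,
$$x\equiv\varepsilon\theta^k(F^k(\xi),1)\quad\text{on }\ ]k-1+\eta_k,\ k-\eta_k[,\qquad \eta_k=C'\varepsilon\sum_{i<k}2^{-i/2}.$$
For small $\varepsilon$, all $\eta_k$ are less than $1/4$. $\square$

For a triangular flux, chaos therefore occurs in networks of merges and diverges. It also occurs in the $2\times2$ class for which existence was proved in [8]. For every $f$, the map used in Theorem 4.2 shows that it is undecidable, in both classes, whether a marked flux differs from $1/4$ near some time $k-\frac12$.

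Two questions remain open for strictly concave fluxes. We do not know whether merges and diverges alone can sustain chaos without decay. Nor do we know whether global stability is undecidable.

## 7 Appendix: Proof of Lemmas 2.1 and 2.2

The change $(\rho,x)\mapsto(1-\rho,L-x)$ preserves (H) and exchanges free and congested roads. So we treat only the free case.

**Proof of Lemma 2.1.** For a constant $c$, put
$$\eta=(\rho-c)^+,\qquad\psi=\mathbf 1_{\{\rho>c\}}\big(f(\rho)-f(c)\big).$$
For Lipschitz $\varphi\ge0$, the entropy inequality gives
$$\frac{d}{dt}\int_0^L\eta\varphi\,dx\le\int_0^L(\eta\,\partial_t\varphi+\psi\,\partial_x\varphi)\,dx+(\psi\varphi)|_{x=0+}-(\psi\varphi)|_{x=L-}.\tag{7.1}$$

First take $c=\rho^+(p)$ and $v=-f'(c)>0$. By concavity, $\psi\le-v\eta\le0$. The trace at $x=L$ is at most $c$, since otherwise $D=1$ and $\gamma^{out}<p$, contrary to the hypothesis. So $\psi$ vanishes there.

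With $\varphi=(x-L+v(t-t_0))^+$, the right side of (7.1) is nonpositive, and $\varphi(t_0,\cdot)=0$ on $[0,L]$. Hence $\rho\le\rho^+(p)$ for $t\ge t_1=t_0+L/v$.

Next take $c=\rho^-(b)$ and
$$v'=\frac{p-b}{\rho^+(p)-\rho^-(b)}>0 .$$
For $t\ge t_1$, concavity gives $\psi\ge v'\eta\ge0$. The trace at $x=0$ is at most $\rho^+(p)$ and has flux at most $b<p$. It is therefore at most $c$, and $\psi$ vanishes there. With $\varphi=(v'(t-t_1)-x)^+$, we obtain $\rho\le\rho^-(b)$ for $t\ge t_1+L/v'$.

If $\rho\le\rho^-(b)$ at time $t_0$, use $\varphi\equiv1$ in both steps. $\square$

**Proof of Lemma 2.2.** On a free road, $\gamma=f(\rho)$ is an increasing function of $\rho$, and $\rho=g(\gamma)$. The Kruzhkov inequalities for $\rho$ are then exactly those of (2.2), with $y=x$.

For values in $J$, the characteristic slopes $dt/dy$ of (2.2) lie in $g'(J)$. Statements 1 and 2 follow from Kruzhkov's local uniqueness theorem and the maximum principle.

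Let $u$ be a $\Lambda$-edge. Comparison with translates shows that $\mathcal Tu$ is monotone, and by 2 it has the same limits. Extend $g|_{[0,b]}$ to a convex, superlinear $C^2$ function on $\mathbb R$, with Legendre transform $g^*$. If $U$ is a primitive of $u$, the Hopf–Lax formula [10] states that
$$V(t)=\min_s\Big\{U(s)+L\,g^*\Big(\frac{t-s}L\Big)\Big\}$$
is a primitive of $\mathcal Tu$.

Let $t$ be a point of continuity of $\mathcal Tu$, with value $\mu$, and let $s$ be a minimizer. Varying $t$ with $s$ fixed shows that $\mu\in\partial g^*((t-s)/L)$, that is,
$$t=s+Lg'(\mu).$$
Varying $t$ and $s$ by the same amount gives $V(t+h)-V(t)\le U(s+h)-U(s)$ for all $h$. Hence $u(s-)\le\mu\le u(s+)$.

Take two such triples $(t,\mu,s)$ and $(t',\mu',s')$, with $\mu$ and $\mu'$ strictly between the limits. On the open interval between $s$ and $s'$, the monotone function $u$ lies between $\mu$ and $\mu'$. So $|s-s'|\le\Lambda|\mu-\mu'|$, and
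$$|t-t'|\le|s-s'|+L\,|g'(\mu)-g'(\mu')|\le\Big(\Lambda+L\max_{[0,b]}g''\Big)|\mu-\mu'| .$$
Right continuity extends this inequality to the remaining times. $\square$
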